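\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\br}{\mathrm{br}T}
\newcommand{\hq}{/\!\!/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\pr}{\mathrm{pr}}

\title{Asymptotically rigid mapping class groups: Homology and duality}
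\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the homology of the braided Higman-Thompson groups $\br_{n,m}$ in all degrees, by identifying their plus constructions with explicit spaces of vector fields on a disc, taken modulo rotations. For the braided Ptolemy-Thompson groups of Funar and Kapoudjian, it follows that the commutator subgroups have the homology of $S^3\times\Omega S^3\times\Omega^2S^3\langle3\rangle$. The model has a symmetry exchanging zeros and poles, which shows that $\br_{n,m}$ and $\br_{n,n-1-m}$ have the same plus construction. These are exactly the pairs that Genevois, Lonjou and Urech left open in their work on the isomorphism problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Thicken a locally finite planar tree $A$ into a surface, puncture it at the vertices, and cut it into polygons along arcs dual to the edges. The mapping classes that send all but finitely many polygons to polygons form the \emph{asymptotically rigid mapping class group} $\mathfrak{mod}(A)$. The main examples are the \emph{braided Higman-Thompson groups} $\br_{n,m}=\mathfrak{mod}(A_{n,m})$, where $n\geq2$, $m\geq1$, and $A_{n,m}$ has one vertex of degree $m$ and all others of degree $n+1$. They are extensions
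$$1\to B_\infty\to\br_{n,m}\to T_{n,m}\to1$$
of the Higman-Thompson groups by the infinite braid group, and they are of type $F_\infty$ \cite{GLU22}. Among them are the braided Ptolemy-Thompson groups $T^\sharp=\br_{2,3}$ and $T^\ast\cong\br_{2,4}$ of \cite{FK08}.

\medskip\noindent Extensions of this kind were first considered for homological reasons. Ghys and Sergiescu \cite{GhS87} proved that Thompson's groups $F'$ and $T$ have the homology of $\Omega S^3$ and of $LS^3\hq S^1$. Here $L$ denotes the free loop space and $\hq$ the Borel construction. Greenberg and Sergiescu \cite{GrS91} then built an acyclic extension of $F'$ by $B_\infty$, which was extended over $T$ in \cite{KS05}. The groups $T^\sharp$ and $T^\ast$ are simpler relatives of these extensions. Since then, the homology of the groups $V_{n,m}$ has been determined \cite{SW19}, as has that of several mapping class groups lying over them \cite{ABFPW}.

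\medskip\noindent For $\br_{n,m}$, as far as we know, only low degrees have been treated. Genevois, Lonjou and Urech \cite{GLU25} give a presentation for $m\geq 2$ and deduce that the abelianisation is $\Z_m\times\Z_{|m-n+1|}$. With further invariants, they show that these groups are pairwise non-isomorphic, except possibly for the pairs $\br_{n,m}$ and $\br_{n,n-1-m}$.

\begin{question}
What is the homology of $\br_{n,m}$? Does it separate the remaining pairs?
\end{question}

\noindent We answer both parts. Let $Y$ be the presentation complex of $\langle x\mid x^n=x\rangle$, let $\D$ be the closed unit disc, and let $\Ch=\C\cup\{\infty\}$. Let $p:Y\vee S^3\to\Ch$ send $S^3$ and the $1$-skeleton to $0$, and wrap the $2$-cell once around the sphere; the orientation is fixed by \eqref{eq:p} below. Set
$$\E_n=\big\{(\ell,f)\ \big|\ \ell:S^1\to Y\vee S^3,\ \ f:\D\to\Ch,\ \ f(z)=z\,p(\ell(z))\text{ for }z\in S^1\big\}.$$
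Thus $f$ is a vector field with poles, whose boundary values are prescribed by $\ell$. An element $\omega\in S^1$ acts by sending $(\ell,f)$ to $\big(\ell(\omega^{-1}\cdot),\,\omega f(\omega^{-1}\cdot)\big)$. For $m\in\Z$, let $\E_{n,m}$ be the component of $(x^m,f_0)$, where $f_0(z)=(1-|z|^2)/\bar z$.

\begin{thm}\label{thm:main}
For all $n\geq2$ and $m\geq1$, there is an acyclic map
$$B\,\br_{n,m}\longrightarrow\E_{n,m}\hq S^1,$$
which identifies the target with Quillen's plus construction. In particular, the homology of $\br_{n,m}$ is the $S^1$-equivariant homology of $\E_{n,m}$.
\end{thm}

\noindent For $n=2$ the model splits. We write $\Omega^2_jS^2$ for the space of maps $(\D,S^1)\to(\Ch,0)$ of degree $j$, with the circle action above, and $S^3\langle3\rangle$ for the $3$-connected cover of $S^3$.

\begin{thm}\label{thm:ptolemy}
Let $m\geq2$ and $G=\br_{2,m}$. Then
$$BG^+\simeq(LS^3\times\Omega^2_{1-m}S^2)\hq S^1\quad\text{and}\quad B[G,G]^+\simeq S^3\times\Omega S^3\times\Omega^2S^3\langle3\rangle.$$
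With coefficients in $\Z[1/m(m-1)]$, the group $G$ itself has the homology of the latter product.
\end{thm}

\noindent For instance, $\pi_i(BG^+)\cong\pi_i(S^3)\oplus\pi_{i+1}(S^3)\oplus\pi_{i+2}(S^3)$ for $i\geq2$. Using the known homology of $\Omega^2S^3$ \cite{CLM76}, we also see that for every prime $q\geq5$ both $T^\sharp$ and $T^\ast$ have mod $q$ Poincar\'e series
$$\frac{1+t^3}{1-t^2}\ \prod_{i\geq1}\frac{1+t^{2q^i-1}}{1-t^{2q^i-2}}.$$

\noindent The second part of the question has a negative answer, in a strong sense.

\begin{thm}\label{thm:duality}
For $1\leq m\leq n-2$, the groups $\br_{n,m}$ and $\br_{n,n-1-m}$ have homotopy equivalent plus constructions.
\end{thm}

\noindent So the exceptional pairs of \cite[Theorem 1.3]{GLU25} have the same homology, the same cohomology rings and the same cohomology operations. The equivalence exchanges the zeros and the poles of a vector field. We do not decide here whether the two groups are isomorphic, nor do we claim that the plus construction separates all other pairs.

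\medskip\noindent The proof has two steps. The first concerns the unbraided groups. We write $L_m$ for the component of the loop $x^m$.

\begin{thm}\label{thm:unbraided}
For all $n\geq2$ and $m\geq1$, we have $BT_{n,m}^+\simeq L_m(Y\vee S^3)\hq S^1$.
\end{thm}

\noindent For $n=2$ this is the theorem of Ghys and Sergiescu. For general $n$, the statement is within the scope of Greenberg's work on foliations \cite{Gre87}, and we claim little originality for it; see also \cite{Ste92}. What we need is a form of it that remembers the surface, and we give a direct proof of such a form. The second step reads the punctures as the poles of a vector field, following Segal \cite{Seg73}. Comparing the two steps yields:

\begin{cor}\label{cor:rational}
If $n,m\geq2$ and $m\neq n-1$, then $H^*(\br_{n,m};\Q)\cong H^*(L_m(Y\vee S^3);\Q)$ as graded vector spaces.
\end{cor}

\subsection*{Outline of the article}
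Section~\ref{sec:prelim} collects facts on acyclic maps and describes the groups in terms of directed loops in $Y$. Section~\ref{sec:loops}, the core of the argument, compares directed loops with all loops and proves Theorem~\ref{thm:unbraided}. The braids are added in Section~\ref{sec:braids}, where Theorem~\ref{thm:main} is proved. Sections~\ref{sec:computations} and~\ref{sec:duality} contain the computations and the duality.

\section{Preliminaries}\label{sec:prelim}

We fix $n\geq2$ and set $d=n-1$. Spaces are compactly generated, and an \emph{equivalence} is a weak homotopy equivalence.

\subsection{Acyclic maps}

A map is \emph{acyclic} if it induces isomorphisms in homology for all local coefficients; equivalently, if its homotopy fibres are acyclic \cite{HH79}. This property is preserved by composition, by pullback along fibrations and by Borel constructions. A map of fibrations over a common base is acyclic if it is so on the fibres. If $BG\to Z$ is acyclic and $\pi_1Z$ is solvable, then $Z\simeq BG^+$.

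\medskip\noindent A map is an \emph{abelian equivalence} if it induces isomorphisms in homology for all local systems with abelian monodromy on its target. Such a map is bijective on $\pi_0$ and on $H_1$, so abelian local systems on the source and the target correspond. Hence abelian equivalences have the two-out-of-three property. An abelian equivalence into a loop space is acyclic.

\medskip\noindent We call a commutative square \emph{good} if all the induced maps between the homotopy fibres of its vertical arrows are abelian equivalences. The next lemma is a form of the homology fibration criterion of \cite{MS76,MP15}.

\begin{lemma}\label{lem:glue}
Consider a map of diagrams $(X_1\leftarrow X_0\to X_2)\to(B_1\leftarrow B_0\to B_2)$ whose two squares are good, and let $X\to B$ be the induced map of homotopy pushouts. Then, for each $i$, the square formed by $X_i\to B_i$ and $X\to B$ is good.
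\end{lemma}

\begin{proof}
Pull everything back to the contractible space $\hat B$ of paths ending at a given point of $B$. The homotopy fibre $\Phi$ of $X\to B$ becomes the homotopy pushout of spaces $\Phi_i$ lying over spaces $\hat B_i$, whose homotopy pushout is $\hat B$. The maps $\Phi_i\to\hat B_i$ have the same homotopy fibres as $X_i\to B_i$.

Let $\mathcal L$ be an abelian local system on $\Phi$. The $\mathcal L$-homology groups of these fibres form local systems on the $\hat B_i$. By hypothesis they glue to local systems $\mathcal H_q$ on $\hat B$. Filtering by the skeleta of a cellular double mapping cylinder gives a spectral sequence $H_s(\hat B;\mathcal H_q)\Rightarrow H_{s+q}(\Phi;\mathcal L)$. Since $\hat B$ is contractible, the inclusion of each fibre in $\Phi$ is an isomorphism on $H_*(-;\mathcal L)$.
\end{proof}

\noindent Let $C_j$ be the space of $j$-point subsets of the open disc. Placing a small outward radial field with a pole around each point defines the \emph{scanning map} $C_j\to\Omega^2S^2$.

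\begin{thm}[\cite{Seg73,MS76,RW13}]\label{thm:scan}
The stabilised scanning map $\Z\times\operatorname{hocolim}_jC_j\to\Omega^2S^2$ is acyclic.
\end{thm}

\subsection{Directed loops}

Let $Q=\{(u,t)\mid0\leq t\leq1,\ 0\leq u\leq n^t\}$. We obtain $Y$ from $Q$ by collapsing the sides $u=0$ and $u=n^t$ to a single point $o$, and by identifying $(u,0)$ with $(u+i,1)$ for $u\in[0,1]$ and $0\leq i<n$. Its cells are $o$, an edge $x$ and a $2$-cell $c$. Fix a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/4,\infty)$, and set
\begin{equation}\label{eq:p}
p(u,t)=\chi(|v|)/\bar v,\qquad\text{where }v=(t-\tfrac12)+\sqrt{-1}\,(un^{-t}-\tfrac12).
\end{equation}

\noindent Let $c_t$ be the Moore loop $u\mapsto(u,t)$, of length $n^t$. Thus $c_0=x$ and $c_1=x^n$. Let $\M$ be the monoid of Moore loops generated by the $c_t$, and let $\M_+=\M\setminus\{1\}$. Each $w\in\M$ has a length $|w|$, and is uniquely a product of \emph{letters} $c_t$ with $0\leq t<1$. We regard $\M$ as a cube complex, with one cube for each word in $x$ and $c$. This is the Squier complex of our presentation, viewed as a space of directed paths as in \cite{GuS06}. The parameters of the first and of the last letter define continuous maps
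$$\lambda,\rho:\M_+\to\R/\Z,$$
which we call the \emph{phases}.

\medskip\noindent Let $F_{n,k}$ be the group of increasing piecewise linear homeomorphisms of $[0,k]$ with slopes in $n^\Z$ and breakpoints in $\Z[1/n]$.

\begin{fact}[\cite{GuS97,Far03}]\label{fact:squier}
The components of $\M_+$ are aspherical, and $x^k$ and $x^l$ lie in the same one if and only if $k\equiv l\bmod d$. Moreover $\pi_1(\M_+,x^k)=F_{n,k}$. Multiplication by $x$ extends homeomorphisms by the identity. Up to sign, $\lambda$ and $\rho$ induce the base-$n$ logarithms of the slopes at $0$ and at $k$.
\end{fact}

\noindent A \emph{directed loop} is a map $S^1\to Y$ that runs anticlockwise, at constant speed, once through some $w\in\M_+$, starting anywhere. Directed loops form an $S^1$-space $\X$, topologised as a quotient of $\M_+\times S^1$. We write $\X_m$ for the component of $x^m$.

\subsection{Braided Higman-Thompson groups}\label{sub:groups}

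The formula $(u,t)\mapsto(n^su,t+s)$ for $t+s\leq1$, extended by the semigroup law, defines a continuous semiflow $\Psi_s$ on $Y$. For $\ell\in\X$, define
$$\phi_\ell:\{|z|\geq1\}\to Y,\qquad\phi_\ell(e^sz)=\Psi_s(\ell(z))\quad(s\geq0,\ z\in S^1).$$
The preimage of the open $2$-cell is a union of \emph{tiles}, which are rectangles in the coordinate $\log z$. Over each letter of $\ell$, the tiles are arranged in a rooted $n$-ary tree. Apart from the innermost ones, which may be truncated, each tile is a copy of the interior of $Q$. Let $\xi_\ell$ be the set of centres of tiles, that is, the preimage of the point $v=0$.

\medskip\noindent Fix a $(2n+2)$-gon in $Q$ around $v=0$. We require it to meet $\partial Q$ exactly in the middle half of the side $t=0$ and in the middle halves of the $n$ unit segments of the side $t=1$. Its copies in the tiles are the \emph{polygons} of $\ell$.

For $\ell=x^m$, the union of $\D$ and of the polygons, punctured at $\xi^0=\xi_{x^m}\cup\{0\}$, is the surface associated with $A_{n,m}$. Its complement is a union of half-planes without punctures, over which homeomorphisms extend uniquely up to isotopy. In this way, $\br_{n,m}$ is the group of isotopy classes of orientation-preserving homeomorphisms of $(\C,\xi^0)$ that send all but finitely many polygons to polygons.

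\medskip\noindent As $\ell$ varies near some $\ell_0$, the polygons outside a fixed compact set move continuously, by maps that are affine in $\log z$. Extending these motions over the remaining disc and half-planes, we get:

\begin{fact}\label{fact:motion}
For $\ell$ near $\ell_0$, there are homeomorphisms $h_\ell$ of $\C$, depending continuously on $\ell$ and with $h_{\ell_0}=\mathrm{id}$, that carry the polygons of $\ell_0$ and their centres to those of $\ell$ outside a fixed compact set.
\end{fact}

\noindent A \emph{marking at infinity} of $\ell\in\X_m$ is the germ of a bijection between cofinite sets of tiles of $x^m$ and of $\ell$ that respects the planar tree structures and the cyclic order. The markings at infinity of $x^m$ form the group $T_{n,m}$. So the marked loops form a $T_{n,m}$-covering of $\X_m$, on which $S^1$ acts freely and commutes with $T_{n,m}$. The quotient by $S^1$ has one vertex for each marked cyclic word $x^k$, and one cube for each set of letters of this word to be split. This is the Stein-Farley complex of $T_{n,m}$, which is contractible \cite{Ste92,Far05}. Hence:

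\begin{fact}\label{fact:farley}
The classifying map $\X_m\hq S^1\to BT_{n,m}$ of this covering is an equivalence.
\end{fact}

\subsection{Spaces of fillings}

The circle acts on vector fields by $(\omega\cdot f)(z)=\omega f(\omega^{-1}z)$. A \emph{boundary condition} on an $S^1$-space $X$ is an equivariant map $b:X\to\mathrm{Map}(S^1,\Ch)$. Its space of \emph{fillings} is
$$\Fill(X,b)=\{(\ell,f)\in X\times\mathrm{Map}(\D,\Ch)\mid f|_{S^1}=b(\ell)\}.$$
It fibres over $X$, with fibre equivalent to $\Omega^2S^2$. An equivariant homotopy of $b$ gives a zigzag of equivariant equivalences over $X$.

A map $g:Z\to\Ch$ defines the boundary condition $b_g(\ell)(z)=z\,g(\ell(z))$ on $LZ$. Thus $\E_n=\Fill(L(Y\vee S^3),b_p)$.

\medskip\noindent A pole $\zeta$ of a field $f$ is a \emph{source} if the scalar product $\langle f(z),z-\zeta\rangle$ is bounded below by a positive constant near $\zeta$. We normalise degrees so that a source counts $+1$. For $\ell\in\X$, consider the field
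$$f_\ell(z)=\frac z{|z|}\,p(\phi_\ell(z))\qquad(|z|\geq1).$$
Its set of poles is $\xi_\ell$, and all of them are sources. Indeed, around a centre $\zeta$ we can write $z=\zeta e^{s+\sqrt{-1}\theta}$, and then $v=s+\sqrt{-1}\,\beta\theta$ for some $\beta>0$. Therefore
\begin{equation}\label{eq:source}
\langle f_\ell(z),z-\zeta\rangle=|\zeta|\,\frac{s^2+\beta\theta^2}{s^2+\beta^2\theta^2}+o(1).
\end{equation}

\noindent For $k,j\in\Z$, let $[k,j]$ be the component of $\E_n$ that contains the loop $x^k$ with a filling of degree $j$. So $\E_{n,m}=[m,1]$. Deform $x^k\simeq x\cdot x^{k-1}$ through the loops $c_t\cdot x^{k-1}$, and record the deformation in a collar of the disc. By \eqref{eq:source} this adds one source to the filling, whence
\begin{equation}\label{eq:components}
[k,j]=[k+d,j+1].
\end{equation}

\section{A loop space model for $T_{n,m}$}\label{sec:loops}

The inclusion $\X\to LY$ is not a homology equivalence: for $n=2$ the complex $Y$ is contractible. We correct it by recording, at each point of a directed loop, the phases of the two neighbouring letters. This resembles the collaring of tiles in \cite{AP98}. The comparison with free loops follows the pattern of the cyclic bar construction \cite{Goo85}.

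\subsection{Set-up}

A \emph{bimodule} is a space $E$ with commuting left and right actions of $\M$. Let $\Cy(E)$ be the set of triples $(e,w,u)$ with $e\in E$, $w\in\M$ and $0\leq u\leq|w|$, modulo
$$(e,\,w'ww'',\,|w'|+u)\sim(w''ew',\,w,\,u).$$
One may picture a cyclic word $ew$ with a marked point in $w$. Absorbing into $e$ the letters that do not carry the marked point, we see that $\Cy(E)$ is built in three steps, which define its topology:
\begin{itemize}
\item start from $E=\{(e,1,0)\}$;
\item attach $E\times[0,1]=\{(e,x,u)\}$ by $(e,x,0)=xe$ and $(e,x,1)=ex$;
\item attach $E\times Q=\{(e,c_t,u)\}$ by $(e,c_t,0)=c_te$ and $(e,c_t,n^t)=ec_t$, together with $(e,c_0,u)=(e,x,u)$ and $(e,c_1,i+u)=(x^{n-1-i}ex^i,x,u)$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Let $g:E\to E'$ be a map of bimodules. Assume that left and right multiplication by $x$ induce abelian equivalences between the homotopy fibres of $g$. Then each homotopy fibre of $g$ maps to the corresponding homotopy fibre of $\Cy(g)$ by an abelian equivalence.
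\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} to the two attachments in turn. For the first one, the hypothesis says that the attaching square is good. For the second one, $\partial Q$ is connected, so it suffices to check this over the corner $(0,0)$. There the attaching map is $e\mapsto xe$ followed by the inclusion of $E$, and both give good squares.
\end{proof}

\noindent We have $\Cy(\mathrm{point})=Y$. Also, $\Cy(\M)$ is the disjoint union of $\X$ and of a point, the empty loop.

\begin{fact}\label{fact:collapse}
The subspace $\Cy(\M_+)$ is a deformation retract of $\X$.
\end{fact}

\noindent Indeed, its complement consists of the two open cells $\{(1,x,u)\}$ and $\{(1,c_t,u)\}$, and the first is a free face of the second because $n\geq2$.

\medskip\noindent The torus $\T=(\R/\Z)^2$ is a bimodule, where $w\in\M_+$ acts by
$$w\cdot(l,r)=(l,\lambda(w)),\qquad(l,r)\cdot w=(\rho(w),r).$$
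Set $W=\Cy(\T)$, and let $\pr:W\to Y$ be the projection. The map $(\rho,\lambda):\M_+\to\T$ is a map of bimodules. The induced map $\Cy(\M_+)\to W$ extends to $\mathrm{ev}:\X\to W$, sending the loop $w$ based at the position $u$ to $((\rho(w),\lambda(w)),w,u)$. Letting the base point run along the loop, we obtain an equivariant map
$$\alpha:\X\to LW.$$
Its composition with $L(\pr)$ is the inclusion $\X\to LY$.

\subsection{The homotopy type of $W$}

Give $\T$ its usual cells $1,l,r,lr$. The cells of $W$ are their products with $o,x,c$. In particular, $W$ contains a copy of the circle $x$.

\begin{prop}\label{prop:W}
There is a homotopy equivalence $\eta:Y\vee S^3\to W$ that is the identity on $x$, and such that $\pr\circ\eta$ is homotopic relative to $x$ to the map collapsing $S^3$.
\end{prop}

\begin{proof}
The $2$-cells $lx$ and $rx$ kill the loops $l$ and $r$, and $c$ then imposes $x^n=x$. So $\pr$ is an isomorphism on $\pi_1=\Z/d$. Set $\Lambda=\Z[\Z/d]$.

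The map $\pr$ is surjective on the cellular chains of the universal covers. Its kernel is the free $\Lambda$-module on the cells
$$l,\ r\ \ (\text{degree }1),\qquad lr,\ lx,\ rx\ \ (\text{degree }2),\qquad lrx,\ lc,\ rc\ \ (\text{degree }3),\qquad lrc\ \ (\text{degree }4).$$
We read the boundaries from the attaching maps.
\begin{itemize}
\item One end of $lx$ covers $l$, and the other is constant.
\item In $lc$, the side $u=0$ covers $lr$, and the side $t=0$ cancels with the first segment of the side $t=1$. The remaining faces are degenerate or cancel in pairs.
\item The cells $rx$ and $rc$ are symmetric to these.
\item In $lrc$, the side $t=0$ covers $lrx$. The other three sides are degenerate, since $n\geq2$ and so no segment of the side $t=1$ retains both phases.
\end{itemize}
Thus, up to units of $\Lambda$,
$$\partial(lx)=l,\qquad\partial(rx)=r,\qquad\partial(lc)=\partial(rc)=lr,\qquad\partial(lrc)=lrx,$$
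and the other boundaries vanish. The homology of the kernel is therefore one copy of $\Lambda$, in degree $3$.

By the relative Hurewicz theorem, $\pi_i(Y,W)=0$ for $i\leq3$ and $\pi_4(Y,W)\cong\Lambda$. As $Y$ has dimension $2$, the map $\pr$ has a homotopy section relative to $x$. Define $\eta$ by this section on $Y$, and on $S^3$ by the boundary of a generator of $\pi_4(Y,W)$. Then $\eta$ is an isomorphism on $\pi_1$ and on the homology of the universal covers, and $\pr\circ\eta$ is null-homotopic on $S^3$.
\end{proof}

\subsection{Homotopy fibres}

The homotopy fibre of $(\rho,\lambda):\M_+\to\T$ over the origin is equivalent to the covering
$$\Mt=\{(a,w,b)\in\R\times\M_+\times\R\mid a\equiv\lambda(w),\ b\equiv\rho(w)\}.$$
The two end slopes of an element of $F_{n,k}$ can be prescribed independently. So, by Fact~\ref{fact:squier}, $\Mt$ has $d$ aspherical components. The fundamental group at $(0,x^k,0)$ is the subgroup $K_k\leq F_{n,k}$ of elements supported in a compact subset of $(0,k)$.

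\begin{lemma}\label{lem:stable}
The self-maps $(a,w,b)\mapsto(a,wx,0)$ and $(a,w,b)\mapsto(0,xw,b)$ of $\Mt$ are abelian equivalences.
\end{lemma}

\begin{proof}
By symmetry we treat the first one. It is bijective on components, and it induces the inclusions $K_k\to K_{k+1}$.

Given finite sets $S\subset K_k$ and $S'\subset K_{k+1}$, some $g\in K_{k+1}$ commutes with $S$ and conjugates $S'$ into $K_k$. To see this, choose $n$-adic numbers $0<\beta<k<\beta'<k+1$ such that $S$ and $S'$ are supported in compact subsets of $(0,\beta)$ and of $(0,\beta')$ respectively. Take for $g$ a high power of an element that is supported in $[\beta,\beta']$ and moves every interior point to the left.

Let $\mathcal L$ be a module over the abelianisation of $K_{k+1}$, and work in the bar complex. Conjugation by $g$, combined with the action of $g$ on $\mathcal L$, is chain homotopic to the identity. So every cycle of $K_{k+1}$ is homologous to a cycle of $K_k$.

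Suppose now that a cycle $z$ of $K_k$ bounds a chain $y$ of $K_{k+1}$. Choose $g$ for the entries of $z$ and of $y$. Then $g\cdot z=\partial(g\cdot y)$, where $g\cdot y$ is a chain of $K_k$, and $g\cdot z$ is obtained from $z$ by acting on the coefficients alone. This action is a module automorphism, because $\mathcal L$ is abelian. Hence $z$ bounds in $K_k$.
\end{proof}

\noindent We also need a substitute for the path space of $W$. Let $R=\R/\Z$, with the left action $w\cdot r=\lambda(w)$ for $w\in\M_+$. Then $\M_+\times R$ is a bimodule, where $\M$ acts on the right on $\M_+$ and on the left on $R$. The phase $\lambda$ of the first factor defines a map $\Cy(\M_+\times R)\to\R/\Z$.

\begin{lemma}\label{lem:paths}
This map is a homotopy equivalence.
\end{lemma}

\begin{proof}
The space is built from blocks $R\times(w;o)$, $R\times(w;x)$ and $R\times(w;c)$, where $w$ runs over the non-empty words in $x$ and $c$. For $y\in\{x,c\}$, match $R\times(w;y)$ with its face $R\times(wy;o)$. The only unmatched blocks are $R\times(x;o)$ and $R\times(c;o)$.

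Attach the pairs and the two unmatched blocks by increasing number of letters $c$ in the word, and then by increasing length. The other faces of $R\times(w;y)$ lie in $R\times(w;o)$ or in blocks with fewer letters $c$, so they are already present. Hence attaching a pair is an elementary expansion.

The blocks without $c$ thus retract onto $R\times(x;o)$. This retraction is constant on $R\times(x^n;o)$, since $n\geq2$ and $x$ acts on $R$ by a constant map. The cylinder $R\times(c;o)$ joins $R\times(x;o)$ to $R\times(x^n;o)$. Consequently our space is equivalent to the mapping torus of a constant self-map of $R$, and $\lambda$ is its projection to the circle.
\end{proof}

\subsection{Comparison with free loops}

\begin{thm}\label{thm:alpha}
The map $\alpha:\X\to LW$ is acyclic.
\end{thm}

\begin{proof}
For $\tilde w=(a,w,b)\in\Mt$ and $(l,r)\in\R^2$, define a loop $\gamma_{l,r}(\tilde w)$ in $W$, based at the origin of $\T$, as follows. It goes straight in $\T$ from $(0,0)$ to $(l,a)$. It then follows $u\mapsto((l,r),w,u)$, which ends at $(b,r)$. Finally it goes straight back to $(0,0)$.

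\medskip\noindent\emph{Step 1: the map $\gamma_{0,0}:\Mt\to\Omega W$ is acyclic.} Let $\mathcal P$ be the covering $\{(a,w)\mid a\equiv\lambda(w)\}$ of $\M_+$, and let $P=\Cy(\mathcal P\times R)$. By Lemma~\ref{lem:paths}, $P$ is contractible.

The bimodule map $\mathcal P\times R\to\T$ given by $(a,w,r)\mapsto(\rho(w),r)$ has homotopy fibre $\Mt$. On this fibre, left multiplication by $x$ is the identity, and right multiplication is the first map of Lemma~\ref{lem:stable}. By Lemma~\ref{lem:descent}, $\Mt$ maps to the homotopy fibre of $P\to W$ by an abelian equivalence.

A point $((a,e,r),w,u)$ of $P$ determines a path from the origin to its image in $W$: go straight to $(0,a)$, then follow $s\mapsto((0,r),ew,s)$ for $0\leq s\leq|e|+u$. This defines a map over $W$ from $P$ to the based path space, and it is an equivalence since both spaces are contractible. It identifies the homotopy fibre of $P\to W$ with $\Omega W$, and the map from $\Mt$ with $\gamma_{0,0}$. So $\gamma_{0,0}$ is an abelian equivalence into a loop space, hence acyclic.

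\medskip\noindent\emph{Step 2: conclusion.} Let $\Phi$ be the homotopy fibre of $\mathrm{ev}:\X\to W$. By Fact~\ref{fact:collapse} and Lemmas~\ref{lem:descent} and~\ref{lem:stable}, the map $\Mt\to\Phi$ is an abelian equivalence.

Since $\alpha$ lies over $W$, it induces a map $\Phi\to\Omega W$. The composition $\Mt\to\Phi\to\Omega W$ sends $\tilde w=(a,w,b)$ to $\gamma_{b,a}(\tilde w)$, and the maps $\tilde w\mapsto\gamma_{\tau b,\tau a}(\tilde w)$, for $0\leq\tau\leq1$, connect it to $\gamma_{0,0}$. By Step~1 and two-out-of-three, $\Phi\to\Omega W$ is an abelian equivalence. It is therefore acyclic, and so is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbraided}]
Fact~\ref{fact:farley}, Theorem~\ref{thm:alpha} and Proposition~\ref{prop:W} give an acyclic map $BT_{n,m}\to L_m(Y\vee S^3)\hq S^1$. The fundamental group of the target is built from subquotients of $\pi_1Y$ and $\pi_2(Y\vee S^3)$, so it is solvable.
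\end{proof}

\section{A mapping space model for $\br_{n,m}$}\label{sec:braids}

\subsection{A classifying space}

Let $\ZZ$ be the space of pairs $(\ell,\xi)$, where $\ell\in\X$ and $\xi\subset\C$ is a closed discrete set that agrees with $\xi_\ell$ outside a compact set. It is the colimit over $N$ of the subspaces in which the two sets agree on $|z|>N$; in each of these, the points of $\xi$ move continuously. The circle acts by rotation. Let $\ZZ_m$ be the component of $(x^m,\xi^0)$.

\medskip\noindent By Fact~\ref{fact:motion}, $\ZZ\to\X$ is a Serre fibration. Each fibre is an increasing union of configuration spaces of larger and larger discs. Its components are indexed by the \emph{excess} $j=|\xi|-|\xi_\ell|$, counted in a large disc, and each of them is a $K(B_\infty,1)$.

\begin{prop}\label{prop:classifying}
The space $\ZZ_m\hq S^1$ is a classifying space for $\br_{n,m}$.
\end{prop}

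\begin{proof}
A loop in $\X$ can be deformed into a concatenation of rotations and of edges between words $x^k$. Along an edge from $x^k$ to $x^{k+d}$, one centre enters the unit disc, so the excess $j$ increases by $1$. Hence $k-dj$ is constant, and the fibres of $\ZZ_m\to\X_m$ are connected.

Call a \emph{marking} of $(\ell,\xi)$ an isotopy class of orientation-preserving homeomorphisms $(\C,\xi^0)\to(\C,\xi)$ that send all but finitely many polygons of $x^m$ to polygons of $\ell$. By Subsection~\ref{sub:groups}, the markings of the base point form $\br_{n,m}$. By Fact~\ref{fact:motion} and isotopy extension in a compact set, marked pairs form a $\br_{n,m}$-covering of $\ZZ_m$. Rotations act on this covering and commute with the deck group.

A marking induces a marking at infinity, compatibly with $\br_{n,m}\to T_{n,m}$. So we obtain a homotopy commutative square
$$\begin{array}{ccc}\ZZ_m\hq S^1&\longrightarrow&B\,\br_{n,m}\\ \downarrow&&\downarrow\\ \X_m\hq S^1&\longrightarrow&BT_{n,m}.\end{array}$$
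The bottom map is an equivalence by Fact~\ref{fact:farley}. On vertical fibres, we have the usual identification of the stable configuration space with $BB_\infty$. So the top map is an equivalence.
\end{proof}

\subsection{From punctures to poles}

\begin{prop}\label{prop:scan}
Up to a zigzag of equivariant equivalences over $\X$, there is an equivariant acyclic map $\ZZ\to\Fill(\X,b_p)$ over $\X$. It sends $\ZZ_m$ to the component of $(x^m,f_0)$.
\end{prop}

\begin{proof}
For a closed discrete set $\xi\subset\C$ and $\zeta\in\xi$, let $\varepsilon_\zeta=\min(1,\mathrm{dist}(\zeta,\xi\setminus\{\zeta\}))$. Set
$$\sigma_\xi(z)=\sum_{\zeta\in\xi}\chi\left(\frac{|z-\zeta|}{\varepsilon_\zeta}\right)\frac{z-\zeta}{|z-\zeta|^2}.$$
The poles of this field are the points of $\xi$, and they are sources. The construction commutes with rotations, and $\sigma_\xi(z)$ depends only on the points of $\xi$ at distance less than $2$ from $z$. Points of $\xi_\ell$ appear or disappear only on the unit circle, so $\sigma_{\xi_\ell}$ depends continuously on $\ell$ in the region $|z|\geq3$.

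For $N\geq3$, let $\mathcal V_N$ be the space of pairs $(\ell,f)$, where $\ell\in\X$ and $f:\C\to\Ch$ agrees with $\sigma_{\xi_\ell}$ on $|z|\geq N$. Let $\mathcal V$ be the colimit of these spaces. Each $\mathcal V_N$ fibres over $\X$, and the inclusions between them are equivalences on fibres. The map
$$\ZZ\to\mathcal V,\qquad(\ell,\xi)\mapsto(\ell,\sigma_\xi)$$
is equivariant and lies over $\X$. On fibres it is the stabilised scanning map, so it is acyclic by Theorem~\ref{thm:scan}.

It remains to compare $\mathcal V_3$ with $\Fill(\X,b_p)$. The former is the space of fillings for the boundary condition $z\mapsto\sigma_{\xi_\ell}(3z)$. On $|z|\geq3$, the fields $\sigma_{\xi_\ell}$ and $f_\ell$ have the same poles. By \eqref{eq:source} these poles are sources for both, with constants that are locally uniform in $\ell$. So near a pole $\zeta$, every convex combination of the two fields has modulus at least a constant times $|z-\zeta|^{-1}$. The straight-line homotopy is therefore continuous as a homotopy of maps to $\Ch$.

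Follow it by the homotopy $z\mapsto f_\ell(\tau z)$, with $\tau$ decreasing from $3$ to $1$. We get an equivariant homotopy of boundary conditions ending at $b_p$, as required. The base point of $\ZZ_m$ has one puncture besides $\xi_{x^m}$, so it corresponds to a filling of degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibration $\Fill(\X,b_p)\to\X$ is the pullback of $\Fill(LW,b_{p\circ\pr})\to LW$ along $\alpha$. By Theorem~\ref{thm:alpha}, the map between the total spaces is acyclic. By Proposition~\ref{prop:W}, the space $\Fill(LW,b_{p\circ\pr})$ is equivariantly equivalent to $\E_n$. This equivalence respects the components $[k,j]$, because all the homotopies involved are relative to $x$.

Together with Proposition~\ref{prop:scan}, this gives an acyclic map $\ZZ_m\hq S^1\to\E_{n,m}\hq S^1$. Its source is $B\,\br_{n,m}$ by Proposition~\ref{prop:classifying}. The fundamental group of its target is an extension of a solvable group by a quotient of $\pi_1\Omega^2S^2=\Z$. So the target is the plus construction.
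\end{proof}

\section{Homology computations}\label{sec:computations}

\begin{proof}[Proof of Theorem~\ref{thm:ptolemy}]
For $n=2$, the complex $Y$ is contractible, so $S^3\to Y\vee S^3$ is an equivalence. As $p$ vanishes on $S^3$, the space $\E_2$ is equivariantly equivalent to $LS^3\times\Omega^2S^2$. By \eqref{eq:components} we have $[m,1]=[0,1-m]$, and the first formula follows from Theorem~\ref{thm:main}.

Forgetting the action, $\E_{2,m}$ is equivalent to the H-space $S^3\times\Omega S^3\times\Omega^2S^3$, whose fundamental group is $\Z$. Hence $\pi_1(BG^+)$ is cyclic, and so it is the abelianisation of $G$. The latter has order $m(m-1)$ by \cite[Theorem 1.4]{GLU25}. It follows that the orbit map $\pi_1S^1\to\pi_1\E_{2,m}$ is injective, and therefore that $\E_{2,m}\to\E_{2,m}\hq S^1$ induces an equivalence of universal covers.

Lifting the acyclic map to the universal cover of its target, we obtain an acyclic map
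$$B[G,G]\to S^3\times\Omega S^3\times\Omega^2S^3\langle3\rangle.$$
This is the second formula. The fundamental group of an H-space acts trivially on the homology of its universal cover, so the same holds for its quotient $G/[G,G]$. A transfer argument gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Coefficients are rational. The group $B_\infty$ has the cohomology of a circle, generated by the exponent sum, which is invariant under $\br_{n,m}$. So the extension has a Gysin sequence, given by multiplication by a class $\kappa\in H^2(T_{n,m})$. We have $\kappa\neq0$, because the abelianisation of $\br_{n,m}$ is finite \cite[Theorem 1.4]{GLU25}.

By Proposition~\ref{prop:scan}, the pullback of $\kappa$ to $\X_m$ is the transgression for the fibration of fillings over $\X_m$. The boundary condition factors through the map $S^1\times Y\to\Ch$ given by $(z,y)\mapsto z\,p(y)$. This map is constant on $S^1\times\{o\}$, and $Y$ is rationally acyclic. So it becomes null-homotopic once $\Ch$ is replaced by its rationalisation. The fibration of fillings is thus rationally trivial, and $\kappa$ vanishes on $\X_m$.

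Consequently, $\kappa$ is a non-zero multiple of the Euler class of the circle bundle $\X_m\to\X_m\hq S^1\simeq BT_{n,m}$. The two Gysin sequences show that $\br_{n,m}$ and $\X_m$ have the same Betti numbers. We conclude by Theorem~\ref{thm:alpha} and Proposition~\ref{prop:W}.
\end{proof}

\section{Duality}\label{sec:duality}

Self-maps of a sphere bundle have been used before to compare components of its space of sections; see for instance \cite{CP15}. Here we use the inversion $\iota(v)=1/\bar v$, which exchanges $0$ and $\infty$ and commutes with rotations. Its effect on the boundary condition can be undone by a self-equivalence of $Y$. By Theorem~\ref{thm:main}, the following statement implies Theorem~\ref{thm:duality}.

\begin{prop}
For every $m\in\Z$, the spaces $\E_{n,m}$ and $\E_{n,n-1-m}$ are connected by a zigzag of $S^1$-equivariant equivalences.
\end{prop}

\begin{proof}
Relative to its $1$-skeleton, $Y$ is homotopy equivalent to a circle with a disc attached by $z\mapsto z^d$. Complex conjugation of this model gives a cellular self-equivalence $\nu$ of $Y$ that reverses $x$ and has degree $-1$ on the $2$-cell. Extend $\nu$ by the identity on $S^3$. Then $p\circ\nu$ is homotopic to the complex conjugate $\bar p$, relative to the $1$-skeleton.

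Both $\iota$ and complex conjugation have degree $-1$ on $\Ch$, so there is a homotopy $H_\tau$ from the former to the latter. Writing $\Fill(g)$ for $\Fill(L(Y\vee S^3),b_g)$, we obtain equivariant equivalences
$$\E_n=\Fill(p)\longrightarrow\Fill(\iota\circ p)\simeq\Fill(\bar p)\simeq\Fill(p\circ\nu)\longrightarrow\Fill(p)=\E_n.$$
The first is $(\ell,f)\mapsto(\ell,\iota\circ f)$. The next two come from the homotopies $H_\tau\circ p$ and $\bar p\simeq p\circ\nu$. The last is $(\ell,f)\mapsto(\nu\circ\ell,f)$.

We follow the point $(x^m,f_0)$. The first map replaces $f_0$ by the radial field $z/(1-|z|^2)$, which vanishes at the origin and is infinite on the boundary. The second equivalence adds a collar, on which the field is $(z/|z|)H_\tau(0)$. The resulting filling has the form
$$z\mapsto\frac z{|z|}\,h(|z|),$$
where $h$ is a loop in $\Ch$ based at $0$. Since $\Ch$ is simply connected, this filling has degree $0$. The third equivalence does not change the boundary condition of $x^m$, and the last one replaces $x^m$ by $x^{-m}$. Thus $[m,1]$ is sent to $[-m,0]$, which equals $[n-1-m,1]$ by \eqref{eq:components}.
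\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{ABFPW}
\footnotesize

\bibitem[ABFPW]{ABFPW} J.~Aramayona, K.-U.~Bux, J.~Flechsig, N.~Petrosyan and X.~Wu. Asymptotic mapping class groups of Cantor manifolds and their finiteness properties (with an appendix by O.~Randal-Williams). arXiv:2110.05318.

\bibitem[AP98]{AP98} J.~Anderson and I.~Putnam. Topological invariants for substitution tilings and their associated $C^*$-algebras. \emph{Ergodic Theory Dynam. Systems}, 18:509--537, 1998.

\bibitem[CLM76]{CLM76} F.~Cohen, T.~Lada and J.~P.~May. \emph{The homology of iterated loop spaces}. Lecture Notes in Math. 533, Springer, 1976.

\bibitem[CP15]{CP15} F.~Cantero and M.~Palmer. On homological stability for configuration spaces on closed background manifolds. \emph{Doc. Math.}, 20:753--805, 2015.

\bibitem[Far03]{Far03} D.~Farley. Finiteness and CAT(0) properties of diagram groups. \emph{Topology}, 42:1065--1082, 2003.

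\bibitem[Far05]{Far05} D.~Farley. Actions of picture groups on CAT(0) cubical complexes. \emph{Geom. Dedicata}, 110:221--242, 2005.

\bibitem[FK08]{FK08} L.~Funar and C.~Kapoudjian. The braided Ptolemy-Thompson group is finitely presented. \emph{Geom. Topol.}, 12:475--530, 2008.

\bibitem[GhS87]{GhS87} \'E.~Ghys and V.~Sergiescu. Sur un groupe remarquable de diff\'eomorphismes du cercle. \emph{Comment. Math. Helv.}, 62:185--239, 1987.

\bibitem[GLU22]{GLU22} A.~Genevois, A.~Lonjou and C.~Urech. Asymptotically rigid mapping class groups I: Finiteness properties of braided Thompson's and Houghton's groups. \emph{Geom. Topol.}, 26:1385--1434, 2022.

\bibitem[GLU25]{GLU25} A.~Genevois, A.~Lonjou and C.~Urech. Asymptotically rigid mapping class groups III: Presentations and isomorphisms. arXiv:2510.11336, 2025.

\bibitem[Goo85]{Goo85} T.~Goodwillie. Cyclic homology, derivations, and the free loopspace. \emph{Topology}, 24:187--215, 1985.

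\bibitem[Gre87]{Gre87} P.~Greenberg. Classifying spaces for foliations with isolated singularities. \emph{Trans. Amer. Math. Soc.}, 304:417--429, 1987.

\bibitem[GrS91]{GrS91} P.~Greenberg and V.~Sergiescu. An acyclic extension of the braid group. \emph{Comment. Math. Helv.}, 66:109--138, 1991.

\bibitem[GuS97]{GuS97} V.~Guba and M.~Sapir. Diagram groups. \emph{Mem. Amer. Math. Soc.}, 130(620), 1997.

\bibitem[GuS06]{GuS06} V.~Guba and M.~Sapir. Diagram groups and directed 2-complexes: homotopy and homology. \emph{J. Pure Appl. Algebra}, 205:1--47, 2006.

\bibitem[HH79]{HH79} J.-C.~Hausmann and D.~Husemoller. Acyclic maps. \emph{Enseign. Math.}, 25:53--75, 1979.

\bibitem[KS05]{KS05} C.~Kapoudjian and V.~Sergiescu. An extension of the Burau representation to a mapping class group associated to Thompson's group $T$. \emph{Contemp. Math.}, 389:141--164, 2005.

\bibitem[MP15]{MP15} J.~Miller and M.~Palmer. A twisted homology fibration criterion and the twisted group-completion theorem. \emph{Q. J. Math.}, 66:265--284, 2015.

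\bibitem[MS76]{MS76} D.~McDuff and G.~Segal. Homology fibrations and the ``group-completion'' theorem. \emph{Invent. Math.}, 31:279--284, 1976.

\bibitem[RW13]{RW13} O.~Randal-Williams. `Group-completion', local coefficient systems and perfection. \emph{Q. J. Math.}, 64:795--803, 2013.

\bibitem[Seg73]{Seg73} G.~Segal. Configuration-spaces and iterated loop-spaces. \emph{Invent. Math.}, 21:213--221, 1973.

\bibitem[Ste92]{Ste92} M.~Stein. Groups of piecewise linear homeomorphisms. \emph{Trans. Amer. Math. Soc.}, 332:477--514, 1992.

\bibitem[SW19]{SW19} M.~Szymik and N.~Wahl. The homology of the Higman-Thompson groups. \emph{Invent. Math.}, 216:445--518, 2019.

\end{thebibliography}
\end{document}
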